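\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\asc}{\mathsf{asc}}
\newcommand{\Asc}{\mathsf{Asc}}
\newcommand{\Inv}{\mathsf{Inv}}
\newcommand{\RAsc}{\mathsf{RAsc}}
\newcommand{\A}{\mathbf{a}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\alph{enumi}}

\title[The stretched exponential for 120-avoiding sequences]{The stretched exponential for 120-avoiding ascent sequences and inversion sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conway, Conway, Elvey Price and Guttmann conjectured that the number of 120-avoiding ascent sequences of length $n$ grows like $\mu^n\mu_1^{n^{3/8}}n^g$. We show that no formula of this shape holds, whatever exponent replaces $3/8$. The number is
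\[
\mu^n\exp\Bigl(-Cn^{1/3}\bigl(\log n+\tfrac72\log\log n+B+o(1)\bigr)^{2/3}\Bigr),
\]
where $\mu=7.2958\ldots$, $C=2.2326\ldots$ and $B=-2.91\ldots$ are given in closed form. The same formula counts 120-avoiding inversion sequences, with $\mu=27/2$, $C=\pi^{2/3}$ and another value of $B$. The proof rests on a block decomposition resembling one that Dukes and McNamara used for self-modified ascent sequences.
\end{abstract}

\maketitle

\section{Introduction}

Ascent sequences were introduced by Bousquet-M\'elou et al.~\cite{bcdk} as an encoding of (2+2)-free posets. Duncan \& Steingr\'imsson~\cite{ds} began the study of their pattern-avoiding subfamilies, and the subject remains active; see, for instance, \cite{lkz}. For most patterns of length three, the counting sequence turned out to be a familiar one. The pattern 120 is an exception.

Conway et al.~\cite{cceg} proved that 120-avoiding ascent sequences have the same exponential growth rate as 201-avoiding ones. Guttmann \& Kot\v{e}\v{s}ovec~\cite{gk} had identified the latter rate as the largest root $\mu=7.2958\ldots$ of $z^3-8z^2+5z+1$. Conway et al.\ also computed the counting sequence up to length 73, and conjectured from it that the $n$th term is asymptotic to
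\begin{equation}\label{equ:conj}
c\,\mu^n\mu_1^{n^{3/8}}n^g
\end{equation}
with $\log\mu_1\approx-9.675$, $g=2$ and $c\approx3700$. They allowed that the true exponent might be a number near $3/8$. To our knowledge, no earlier work determines the order of the subexponential factor.

A parallel theory for inversion sequences was started by Corteel et al.~\cite{cmsw} and by Mansour \& Shattuck~\cite{ms}. There too the pattern 120 is a difficult case: a recurrence is given in~\cite{ms}, but we know of no proved asymptotic formula.

In this paper we find the subexponential factor for both families. If $t_n$ counts the 120-avoiding sequences of length $n$ in either one, then
\begin{equation}\label{equ:main}
\log t_n=n\log\mu-Cn^{1/3}\bigl(\log n+\tfrac72\log\log n+B+o(1)\bigr)^{2/3},
\end{equation}
with the constants of Table~\ref{tab:constants}. In particular \eqref{equ:conj} is false, and changing its parameters cannot repair it. The proof does not use the earlier results on $\mu$.

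Our decomposition resembles one used by Dukes \& McNamara~\cite{dm}. They restricted attention to the family $\RAsc$ of self-modified ascent sequences, and showed that in every prefix of such a sequence the number of ascents equals the maximum \cite[Lem.~3.2]{dm}. The sequence therefore splits at its successive maxima into independent blocks, which are the columns of a Fishburn matrix \cite[Lem.~3.4]{dm}. In Section~\ref{sec:prelim} we cut a 120-avoiding sequence at the same places. Its blocks interact only through the difference between the number of ascents and the maximum, the very quantity that vanishes on $\RAsc$. The sequence thus becomes a walk whose height limits the blocks that may come next.

In Section~\ref{sec:blocks} we enumerate the blocks. At the critical point their total weight is less than 1, which favours walks made of a few long blocks. Long blocks are available only at great height, and gaining height has a cost of its own. In Section~\ref{sec:cost} we balance the two effects in a one-parameter minimisation problem. In Section~\ref{sec:count} we prove that its value gives $\log t_n$ with an error of $O(n^{0.33})$, and we deduce how far a typical sequence strays from $\RAsc$. The analytic tools are classical: Darboux's method~\cite{fs}, and exponential changes of measure as in the theory of large deviations~\cite{dz}.

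Section~\ref{sec:open} lists some questions that remain.

\begin{table}
\renewcommand{\arraystretch}{1.45}
\begin{tabular}{c|c|c}
 & ascent sequences & inversion sequences\\ \hline
$\mu=1/\rho$ & $v^2+v$ & $27/2$\\
$\nu$ & $v^2$ & $9/4$\\
$\alpha$ & $(2v+1)/(v^2-v)$ & $1$\\
$\sigma^2$ & $(v-1)(2v+1)/(2v^2)$ & $3/2$\\
$E$ & $1/v$ & $2/5$\\
$\gamma$ & $v\big/\bigl(2(v+1)\sqrt{\pi(v^2-v)}\bigr)$ & $3/(5\sqrt{5\pi})$\\ \hline
$C=\bigl(\frac{3\pi^2}{2\alpha\sigma^2}\bigr)^{1/3}$ & $2.2326\ldots$ & $\pi^{2/3}$\\
$B=\frac12\log\frac{2\sigma^2}{3\pi^2\alpha^2}+3\log\frac{1-E}{6\gamma}$ & $-2.91\ldots$ & $\log(5\sqrt{5\pi}/216)$
\end{tabular}
\medskip
\caption{The constants used in this paper. Here $v=2.2469\ldots$ is the largest root of $v^3-2v^2-v+1$.}
\label{tab:constants}
\end{table}

\section{Preliminaries}\label{sec:prelim}

We treat the two families together, so we first describe them in a common language. Logarithms are natural, and $f\asymp g$ means that $f/g$ lies between two positive constants.

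\subsection{The two families}

For a word $w$ of non-negative integers, $|w|$ is its length and $\asc(w)$ is the number of indices $i$ with $w_i<w_{i+1}$. The word \emph{avoids} 120 if there are no indices $i<j<k$ with $w_k<w_i<w_j$.

Let $\A=(a_1,\ldots,a_n)$ be such a word with $a_1=0$. It is an \emph{ascent sequence} if $a_{i+1}\le1+\asc(a_1,\ldots,a_i)$ for all $i<n$, and an \emph{inversion sequence} if $a_{i+1}\le i$ for all $i<n$. We refer to these as the cases $\Asc$ and $\Inv$. Unless a case is named, every statement applies to both, and $t_n$ is the number of 120-avoiding sequences of length $n$. We set $t_0=1$.

\begin{definition}
The \emph{height} of a nonempty prefix $w$ is $1+\asc(w)-\max(w)$ in the case $\Asc$, and $|w|-\max(w)$ in the case $\Inv$.
\end{definition}

In both cases, the rule is that the next letter may exceed the current maximum by at most the height. The family $\RAsc$ consists of the ascent sequences all of whose prefixes have height 1.

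\subsection{The block decomposition}

\begin{definition}
A \emph{block} is a pair $b=(j,w)$, where $j\ge1$ and $w$ is a possibly empty 120-avoiding word on $\{0,\ldots,j\}$. Its \emph{jump} is $j(b)=j$, its \emph{length} is $\ell(b)=1+|w|$, and its \emph{increment} is
\[
\Delta(b)=\begin{cases}1+\asc(w)-j&\text{in the case }\Asc,\\ 1+|w|-j&\text{in the case }\Inv.\end{cases}
\]
Given an integer $h_0\ge1$ and blocks $b_1,\ldots,b_m$, put $h_i=h_{i-1}+\Delta(b_i)$. The list of blocks is \emph{admissible from} $h_0$ if $j(b_i)\le h_{i-1}$ for all $i$.
\end{definition}

In an admissible list every $h_i$ is at least 1. The next lemma rests on the fact that an ascent rules out all smaller letters, which also underlies the algorithm for 120 in~\cite{cceg}.

\begin{lemma}\label{lem:blocks}
The 120-avoiding sequences of length $n\ge1$ are in bijection with the tuples $(k;b_1,\ldots,b_m)$ such that $k\ge1$, $k+\sum_i\ell(b_i)=n$, and the blocks are admissible from $h_0$. Here $h_0=1$ in the case $\Asc$ and $h_0=k$ in the case $\Inv$. The greatest height of a prefix is $\max(h_0,\ldots,h_m)$.
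\end{lemma}

\begin{proof}
Let $0=z_0<z_1<\cdots<z_m$ be the strict left-to-right maxima of a word $\A$ that starts with 0. Cut $\A$ just before the first occurrence of each of $z_1,\ldots,z_m$. Piece 0 is $0^k$ for some $k\geq1$. If $\A$ avoids 120, then no letter after the first $z_i$ is smaller than $z_{i-1}$. Subtracting $z_{i-1}$ from piece $i$ therefore gives the letter $j=z_i-z_{i-1}$ followed by a word $w$, and $b_i=(j,w)$ is a block.

Conversely, assemble $\A$ from $0^k$ and any list of blocks. Suppose $a_r<a_p<a_q$ with $p<q<r$, and let position $r$ lie in piece $i$. Then $i\geq1$ and $a_p>a_r\ge z_{i-1}$, so position $p$ lies in piece $i$ too. It is not the first position of that piece, because $a_p<a_q\le z_i$. Thus the word of $b_i$ contains 120, a contradiction.

Finally, piece 0 has height $h_0$, and piece $i$ changes the height by $\Delta(b_i)$. The first letter of piece $i$ is permitted exactly when $j(b_i)\le h_{i-1}$. The height is then at least 1 after that letter and does not decrease in the rest of the piece, so the other letters are always permitted. This also gives the last assertion.
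\end{proof}

\begin{example}
The sequence $(0,0\,|\,1,0,1\,|\,3,1,2,2\,|\,4,3)$ has $k=2$ and blocks $(1,01)$, $(2,011)$ and $(1,0)$. Its heights $(h_0,h_1,h_2,h_3)$ are $(1,2,2,2)$ as an ascent sequence and $(2,4,6,7)$ as an inversion sequence.
\end{example}

We will also need the inequality
\begin{equation}\label{equ:super}
t_{m+n}\ge t_mt_n,
\end{equation}
noted for $\Asc$ in~\cite{cceg}. To see it, follow one sequence $\A$ by a second whose letters have all been raised by $\max(\A)$. The result is in the family because $\A$ has height at least 1. It avoids 120 because no letter of the second part is smaller than a letter of the first.

\section{Weighted blocks}\label{sec:blocks}

The aim of this section is Proposition~\ref{pro:weights}, which contains the analytic information that we need about blocks. Let $F_j(x,u)=\sum_wx^{|w|}u^{\asc(w)}$, summed over the 120-avoiding words on $\{0,\ldots,j\}$. For $u=1$, the enumeration of these words goes back to Burstein~\cite{bur}. Write
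\[
K=\frac{x}{1-x},\qquad Q=uK,\qquad q=K\sqrt u,\qquad R(x,u)=\frac{(1+K)(1+Q)}{(1-q)^2}.
\]

\begin{lemma}\label{lem:gf}
We have $\sum_{j\ge0}F_jy^j=(1+A)/(1-y)$, where
\begin{equation}\label{equ:A}
A=K+\frac{y(1+K)(1+Q)A}{1-QA}.
\end{equation}
\end{lemma}

\begin{proof}
Let $A$ count the nonempty 120-avoiding words, with $y$ marking the largest letter. The first formula is then clear.

Consider a word with largest letter $j$, and let $w^{1},\ldots,w^{p}$ be its maximal nonempty factors not containing $j$. The word avoids 120 if and only if each $w^i$ does and $\max(w^{i-1})\le\min(w^{i})$ for all $i>1$. The words with $p=0$ contribute $K/(1-y)$.

If $p\ge1$, subtract $\max(w^{i-1})$ from $w^i$ for each $i>1$. This gives $p$ arbitrary nonempty 120-avoiding words whose maxima sum to less than $j$, and so contributes $A^py/(1-y)$. Each of the $p-1$ runs of $j$ between factors contributes $Q$. The optional initial and final runs contribute $(1+K)(1+Q)$, except that they cannot both be absent when $p=1$. Hence
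\[
(1-y)A=K+y\left(\frac{(1+K)(1+Q)A}{1-QA}-A\right),
\]
which is \eqref{equ:A}.
\end{proof}

\begin{lemma}\label{lem:darboux}
Fix a point $(x,u)$ with $0<x<1$, $u>0$ and $q<1$. At this point $\sum_{j\ge0}F_jR^{-j}=(1+u^{-1/2})/(1-1/R)$. Uniformly in a complex neighbourhood of it,
\[
F_j=R^jj^{-3/2}\left(\frac{(1-q)\sqrt q}{2\sqrt\pi\,Q(1-1/R)}+O(1/j)\right).
\]
\end{lemma}

\begin{proof}
By \eqref{equ:A}, each $F_j$ is a polynomial in $K$, $Q$ and $1/(1-q^2)$, so all these series converge in one neighbourhood of the point. Solving \eqref{equ:A} with $y=z/R$ gives
\[
2QA=1+q^2-(1-q)^2z-(1-q)\sqrt{(1+q)^2-(1-q)^2z}\,\sqrt{1-z}.
\]
Since $R>1$, it follows that $\sum_jF_jR^{-j}z^j=g_1(z)-g_2(z)\sqrt{1-z}$, where $g_1$ and $g_2$ are analytic and bounded in a disc of radius greater than 1. This holds uniformly near the given point, and
\[
g_2(1)=\frac{(1-q)\sqrt q}{Q(1-1/R)}.
\]
The coefficients of $g_1$ and $g_2$ decay exponentially, while those of $-\sqrt{1-z}$ are $j^{-3/2}(1+O(1/j))/(2\sqrt\pi)$. Convolving them gives the estimate. Letting $z\to1$, so that $A\to q/Q=u^{-1/2}$, gives the sum.
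\end{proof}

\begin{definition}
With $\rho$ and $\nu$ as in Table~\ref{tab:constants}, the \emph{weight} of a block is $\omega(b)=\rho^{\ell(b)}\nu^{\Delta(b)}$. The weight of a list of blocks is the product of their weights. Put
\[
M_j(s,\theta)=\sum_{b:\,j(b)=j}\omega(b)\,e^{s\ell(b)+\theta\Delta(b)},\qquad p_j=M_j(0,0).
\]
\end{definition}

Observe that $\nu>1$ and $\rho\nu<1$ in both cases. Every tuple in Lemma~\ref{lem:blocks} satisfies
\begin{equation}\label{equ:weight}
\rho^n=\rho^k\nu^{h_0-h_m}\prod_{i=1}^m\omega(b_i).
\end{equation}

\begin{prop}\label{pro:weights}
With the constants of Table~\ref{tab:constants}, the following hold.
\begin{enumerate}
\item We have $p_j>0$, $p_j\sim\gamma j^{-3/2}$ and $\sum_{j\ge1}p_j=E<1$.
\item In a neighbourhood of $(0,0)$ that does not depend on $j$,
\[
\log M_j(s,\theta)=\log p_j+j\psi(s,\theta)+f_j(s,\theta).
\]
Here $f_j(0,0)=0$, the first and second derivatives of $f_j$ are bounded uniformly in $j$, and $\psi$ is analytic with
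\[
\psi(s,\theta)=\alpha s+\tfrac12\sigma^2\theta^2+O(s^2+|s\theta|+|\theta|^3).
\]
\end{enumerate}
\end{prop}

\begin{proof}
Let $(x,u)=(\rho e^s,\nu e^\theta)$ in the case $\Asc$, and $(x,u)=(\rho\nu e^{s+\theta},1)$ in the case $\Inv$. In both cases
\[
M_j(s,\theta)=\rho e^s(\nu e^\theta)^{1-j}F_j(x,u).
\]
We define $\psi=\log R(x,u)-\log\nu-\theta$, and first evaluate everything at $s=\theta=0$.

In the case $\Inv$, we have $K=Q=q=1/5$ and $R=9/4=\nu$. Moreover
\[
\psi=-2\log(1-e^{s+\theta}/3)-\log(9/4)-\theta,
\]
which has the stated expansion. Lemma~\ref{lem:darboux} gives $\sum_{j\geq1}p_j=\frac16(\frac{18}5-\frac65)=\frac25$ and the value of $\gamma$.

In the case $\Asc$, the equation for $v$ can be written in each of the forms
\[
v^2(v-1)=v^2+v-1,\qquad(v-1)(v^2-v-1)=v,\qquad(v+1)(v-1)^2=v^2.
\]
These give
\[
K=\frac1{v^2(v-1)},\quad 1+K=\frac{v+1}{v(v-1)},\quad Q=\frac1{v-1},\quad q=\frac1{v(v-1)},\quad 1-q=Q^2,
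\]
and hence $R=v^2=\nu$ and $1-1/R=Q$. So $\psi(0,0)=0$. Using $Q/(1+Q)=1/v$ and $q/(1-q)=1-1/v$, we find
\begin{align*}
\psi_\theta&=\frac Q{1+Q}+\frac q{1-q}-1=0,\\
\psi_s&=K+(1+K)\left(\frac Q{1+Q}+\frac{2q}{1-q}\right)=\alpha,\\
\psi_{\theta\theta}&=\frac Q{(1+Q)^2}+\frac q{2(1-q)^2}=\sigma^2.
\end{align*}
Since $\rho\nu=v/(v+1)$ and $F_0=1+K$, Lemma~\ref{lem:darboux} gives
\[
\sum_{j\ge1}p_j=\frac v{v+1}\left(\frac v{v-1}-\frac{v+1}{v(v-1)}\right)=\frac1v,\qquad\gamma=\frac v{v+1}\cdot\frac{\sqrt q}{2\sqrt\pi}.
\]

It remains to bound $f_j$. The functions $M_je^{-j\psi}/p_j$ are analytic, and all lie within $1/2$ of 1 on a small enough complex neighbourhood of the origin. This follows from Lemma~\ref{lem:darboux} for large $j$, and from continuity for the finitely many others. Their logarithms $f_j$ are therefore uniformly bounded there, and Cauchy's estimates bound the derivatives on a smaller neighbourhood.
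\end{proof}

We will mostly use part (b) in the following form. For small $s\ge0$ and small real $\theta$, uniformly in $j$,
\begin{equation}\label{equ:Mj}
M_j(s,\theta)=p_j\exp\Bigl(j\bigl(\alpha s+\tfrac12\sigma^2\theta^2\bigr)\bigl(1+O(s+|\theta|)\bigr)+O(s+|\theta|)\Bigr).
\end{equation}

\section{The cost of height}\label{sec:cost}

At height $h$ only the jumps $j\le h$ are available. We now measure how far their weights must be inflated to have total 1, and use this to define the function that will govern $t_n$.

\begin{definition}
For an integer $h\ge1$, let $\lambda_h$ be the unique solution of
\[
\sum_{j\le h}p_je^{\lambda_hj}=1.
\]
These numbers are positive and strictly decreasing. For an integer $H\ge1$, put $\theta_H(h)=\sqrt{2(\lambda_h-\lambda_H)}/\sigma$ if $h\le H$, and $\theta_H(h)=0$ if $h>H$. Define
\[
\Phi_H=\sum_{h\ge1}\theta_H(h),\qquad S_H(n)=\frac{n\lambda_H}\alpha+2\Phi_H,\qquad S(n)=\min_{H\ge1}S_H(n).
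\]
\end{definition}

The parameter $H$ will play the role of the greatest height reached. For real $z>0$ we write $\theta_H(z)=\theta_H(\lceil z\rceil)$. This is a non-increasing function with integral $\Phi_H$.

\begin{lemma}\label{lem:lambda}
Let $\kappa_h=h\lambda_h$. As $h\to\infty$,
\[
\kappa_h=\tfrac12\log h+\log\log h+\log\frac{1-E}{2\gamma}+o(1)\qquad\text{and}\qquad\sum_{j\le h/2}p_je^{\lambda_hj}\to E.
\]
\end{lemma}

\begin{proof}
Fix a real number $\beta$ and let $\kappa=\frac12\log h+\log\log h+\beta$. From $e^z-1\le ze^z$ we get
\[
\sum_{j\le h/2}p_j(e^{\kappa j/h}-1)=O(\kappa e^{\kappa/2}h^{-1/2})=o(1).
\]
The sum of $p_je^{\kappa j/h}$ over $h/2<j\le h$ is dominated by the terms with $j\sim h$. It is therefore asymptotic to $\gamma h^{-3/2}e^\kappa h/\kappa$, which tends to $2\gamma e^\beta$. So the sum over all $j\le h$ tends to $E+2\gamma e^\beta$. Both claims follow by monotonicity in $\kappa$.
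\end{proof}

In particular, uniformly in $H$,
\begin{equation}\label{equ:thetabound}
\theta_H(h)=O\bigl(\sqrt{\log(2h)/h}\,\bigr).
\end{equation}

\begin{lemma}\label{lem:Phi}
As $H\to\infty$, we have $2\Phi_H=(\pi/\sigma)\sqrt{2H(\kappa_H-2\log2+o(1))}$.
\end{lemma}

\begin{proof}
For $1\le h<H$, write $z=h/H$ and $\delta_h=\kappa_h-\kappa_H$, so that
\[
\sqrt{\lambda_h-\lambda_H}=\sqrt{\frac{\kappa_H}H}\cdot\frac{\sqrt{1-z+\delta_h/\kappa_H}}{\sqrt z}.
\]
By Lemma~\ref{lem:lambda}, $\delta_h=O(1+|\log z|)$, and $\delta_h=\frac12\log z+o(1)$ uniformly for $z$ in compact subsets of $(0,1)$. The quantity
\[
\kappa_H\bigl(\sqrt{1-z+\delta_h/\kappa_H}-\sqrt{1-z}\,\bigr)
\]
has absolute value at most $|\delta_h|/\sqrt{1-z}$, and tends to $(\log z)/(4\sqrt{1-z})$. The Riemann sum of $\sqrt{(1-z)/z}$ differs from its integral by $O(H^{-1/2})$. Dominated convergence now gives
\[
\frac{1}{\sqrt{\kappa_HH}}\sum_{h<H}\sqrt{\lambda_h-\lambda_H}
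=\int_0^1\sqrt{\frac{1-z}z}\,dz+\frac{1+o(1)}{4\kappa_H}\int_0^1\frac{\log z\,dz}{\sqrt{z(1-z)}}.
\]
The integrals are $\pi/2$ and $-2\pi\log2$. The right-hand side is thus $\frac\pi2\bigl(1-(\log2+o(1))/\kappa_H\bigr)$, as required.
\end{proof}

From now on we write
\[
L=\log n,\qquad H_*=\left(\frac{2\sigma^2n^2L}{3\pi^2\alpha^2}\right)^{1/3}.
\]

\begin{prop}\label{pro:S}\
\begin{enumerate}
\item If $H=H(n)$ satisfies $S_H(n)\sim S(n)$, then $H\sim H_*$.
\item $S(n)=Cn^{1/3}\bigl(L+\frac72\log L+B+o(1)\bigr)^{2/3}$.
\item If $H\ge2$ and $S_H(n)=S(n)$, then $\displaystyle\frac{2\alpha}{\sigma^2}\sum_{h<H}\frac1{\theta_H(h)}\le n$.
\end{enumerate}
\end{prop}

\begin{proof}
By the last two lemmas, the choice $H=\lfloor H_*\rfloor$ shows that $S(n)=O(n^{1/3}L^{2/3})$. Any $H$ with $S_H(n)=O(n^{1/3}L^{2/3})$ has $\log H\sim\frac23L$, and so $\kappa_H\sim L/3$. Writing $H=zH_*$, we then have
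\[
S_H(n)\sim\tfrac13\bigl(z^{-1}+2\sqrt z\,\bigr)\,Cn^{1/3}L^{2/3}.
\]
The function of $z$ has its unique minimum at $z=1$, which proves (a).

Whenever $H\sim H_*$, Lemma~\ref{lem:lambda} gives $\kappa_H=\kappa+o(1)$, where
\[
\kappa=\tfrac12\log H_*+\log\frac{2L}3+\log\frac{1-E}{2\gamma}.
\]
For such $H$ we therefore have $S_H(n)=(1+o(1/L))(a/H+b\sqrt H)$, with $a=n\kappa/\alpha$ and $b=(\pi/\sigma)\sqrt{2(\kappa-2\log2)}$. The minimum of $a/H+b\sqrt H$ is $3(ab^2/4)^{1/3}$. It is attained at $(2a/b)^{2/3}\sim H_*$, and rounding this to an integer has a negligible effect. Hence
\[
S(n)=Cn^{1/3}\bigl(3\kappa-3\log2+o(1)\bigr)^{2/3}.
\]
Since $3\kappa-3\log2=L+\frac72\log L+B$, this is (b).

For (c), the function
\[
G(\lambda)=\frac{n\lambda}\alpha+\frac2\sigma\sum_{h<H}\sqrt{2(\lambda_h-\lambda)}
\]
is concave on $[\lambda_H,\lambda_{H-1}]$, and $G(\lambda_H)=S_H(n)\le S_{H-1}(n)=G(\lambda_{H-1})$. Thus $G'(\lambda_H)\ge0$, which is the stated inequality.
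\end{proof}

\section{Counting the sequences}\label{sec:count}

We now show that $\log(t_n\rho^n)$ is close to $-S(n)$. Throughout this section $n$ is large and
\[
\eta=n^{-1/50}.
\]
We have not tried to optimise the exponents in the error terms.

\subsection{The upper bound}

We split the walk at its highest point, and read the first part forwards and the second part backwards. For $H\ge\lceil\sqrt n\,\rceil$, let $t_{n,H}$ count the tuples of Lemma~\ref{lem:blocks} with $\max(\lceil\sqrt n\,\rceil,h_0,\ldots,h_m)=H$. No height exceeds $n$, so only $H\le n$ occurs.

\begin{prop}\label{pro:upper}
Uniformly in $H$, we have $t_{n,H}\,\rho^n\le\exp\bigl(-(1-2\eta)S_H(n)+O(n^{0.3})\bigr)$.
\end{prop}

\begin{proof}
For integers $h\ge1$, define
\begin{gather*}
h^+=\min\bigl(H,\lceil(1+\eta)h+\sqrt n\,\rceil\bigr),\qquad s=(1-\eta)\lambda_H/\alpha,\\
\vartheta(h)=(1-\eta)\theta_H(h^+),\qquad\Psi(h)=\vartheta(1)+\cdots+\vartheta(h).
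\end{gather*}
Then $s=O(n^{-1/2}L)$ and $\vartheta(h)=O(n^{-1/4}L^{1/2})$. Because $\vartheta$ is non-increasing,
\begin{equation}\label{equ:concave}
\Psi(h')-\Psi(h)\le\vartheta(h)(h'-h)\qquad\text{for all }h,h'\ge1.
\end{equation}
By construction, $\alpha s+\frac12\sigma^2\vartheta(h)^2\le(1-\eta)\lambda_{h^+}$. So \eqref{equ:Mj} and the convexity of the exponential give, for either sign,
\begin{equation}\label{equ:mass}
\begin{split}
\sum_{j\le h^+}M_j(s,\pm\vartheta(h))&\le(1+o(\eta))\sum_{j\le h^+}p_je^{(1-\eta/2)\lambda_{h^+}j}\\
&\le(1+o(\eta))\Bigl(1-\frac\eta2+\frac\eta2E\Bigr)\le1-\frac{(1-E)\eta}3.
\end{split}
\end{equation}

Consider a block $b$ that leads admissibly from a height $h'$ to a height $h''$, both in $[1,H]$. Its \emph{forward weight} is $\omega(b)e^{s\ell(b)+\Psi(h'')-\Psi(h')}$, and its \emph{backward weight} is $\omega(b)e^{s\ell(b)+\Psi(h')-\Psi(h'')}$. We claim that for each $h$ the forward weights of the blocks starting at $h$ have total at most $1-(1-E)\eta/4$, and that the same holds for the backward weights of the blocks ending at $h$.

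The first claim is immediate from \eqref{equ:concave} and \eqref{equ:mass}, since $j\le h\le h^+$. For the second, \eqref{equ:concave} bounds the backward weight by $\omega e^{s\ell-\vartheta(h)\Delta}$, so \eqref{equ:mass} deals with the blocks having $j\le h^+$. Any other block ending at $h$ has $h^+<j\le h-\Delta\le H$. This forces $j>(1+\eta)h+\sqrt n$, and so $-\Delta\ge j-h\ge\eta j/2$. These blocks therefore contribute at most
\[
\sum_{j>\sqrt n}M_j\bigl(s,-\vartheta(h)-\eta/2\bigr)\,e^{-\eta^2j/4}.
\]
Now $\psi(s,-\vartheta(h)-\eta/2)\sim\sigma^2\eta^2/8$, and $\sigma^2<2$. The last sum is thus $O(\sum_{j>\sqrt n}p_j)=O(n^{-1/4})=o(\eta)$, and the claim follows.

Given a tuple counted by $t_{n,H}$, choose $r$ with $\Psi(h_r)=\Psi(H)$. This is possible because either some $h_r$ equals $H$, or $H=\lceil\sqrt n\,\rceil$ and $\Psi$ vanishes identically. By \eqref{equ:weight}, the number $\rho^ne^{sn+2\Psi(H)}$ is the product of
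\[
(\rho e^s)^k\nu^{h_0}e^{\Psi(h_0)}\cdot\nu^{-h_m}e^{\Psi(h_m)}
\]
with the forward weights of $b_1,\ldots,b_r$ and the backward weights of $b_{r+1},\ldots,b_m$.

We sum this product over all tuples, ignoring the conditions on the total length and on the meeting of the two parts. For fixed $k$ and $h_m$, sum over $b_1,b_2,\ldots$ starting from $h_0$, and over $b_m,b_{m-1},\ldots$ starting from $h_m$. By the claim, each part contributes at most a geometric series with sum $O(1/\eta)$. The displayed factor has bounded sum over $k$ and $h_m$, because $h_0\le k$, $\rho\nu<1<\nu$, and both $s$ and $\Psi(h)/h$ tend to 0 uniformly. Hence
\[
t_{n,H}\,\rho^n\le O(\eta^{-2})\,e^{-sn-2\Psi(H)}.
\]
Finally, monotonicity and \eqref{equ:thetabound} give
\[
\Psi(H)\ge(1-\eta)\int_1^\infty\theta_H\bigl((1+\eta)z+\sqrt n\,\bigr)\,dz\ge\frac{1-\eta}{1+\eta}\,\Phi_H-O(n^{1/4}L^{1/2}),
\]
and the result follows.
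\end{proof}

\subsection{The lower bound}

We construct walks that climb to the optimal height, stay near it for a while, and then descend. To leave some length in reserve, let $n'=n-\lceil\eta nL\rceil$ and fix $H$ with $S_H(n')=S(n')$. Then $H\asymp n^{2/3}L^{1/3}$ by Proposition~\ref{pro:S}(a). In this subsection we put
\[
s=\lambda_H/\alpha,\qquad N=\lceil n^{1/10}\rceil,\qquad\tau_0=\eta n^{-1/3},
\]
and for real $h\ge2$ we put
\[
J(h)=\min\bigl(H,\lfloor(1-\eta^2)h\rfloor\bigr),\qquad\tau(h)=\max\bigl(\theta_H(J(h)),\tau_0\bigr).
\]
The function $\tau$ is non-increasing, and $\tau(h)\ge\theta_H(h)$.

The next lemma supplies the pieces from which the walks are assembled. We call the set of lists it provides an upward or downward \emph{leg} from $h$, according to the sign of $\epsilon$.

\begin{lemma}\label{lem:leg}
Let $h$ be an integer with $n^{0.3}\le h\le2H$, let $\tau=\tau(h)$, and let $\epsilon=\pm1$. There are positive integers $T$ and $D$, and a set of lists of $N$ blocks, such that the following hold uniformly in $h$.
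\begin{enumerate}
\item Each list is admissible from $h$, and has total length $T$ and total increment $\epsilon D$.
\item The lists have total weight at least $n^{-3}e^{-sT-\tau D}$.
\item $T=(1+O(\eta))\,\alpha D/(\sigma^2\tau)$ and $T\asymp Nh$.
\item $D\le\eta^2h$ and $N\eta\sqrt h=O(D)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J=J(h)$, so that $J\asymp h$. We first note that
\begin{equation}\label{equ:sizes}
\tau=O(n^{-0.15}L^{1/2}),\qquad s=o(\eta\tau),\qquad\eta^2=O(\tau^2J).
\end{equation}
The first estimate is \eqref{equ:thetabound}, and the second holds since $s\asymp n^{-2/3}L^{2/3}$ and $\tau\ge\tau_0$. The third follows from $\tau\ge\tau_0$ when $J>H/2$. When $J\le H/2$, it follows from $\lambda_J-\lambda_H\ge\lambda_J-\lambda_{2J}\sim\lambda_J/2$.

Choose a random block with jump at most $J$, giving $b$ the probability
\[
\omega(b)e^{s\ell(b)+\epsilon\tau\Delta(b)}/Z,\qquad\text{where}\quad Z=\sum_{j\le J}M_j(s,\epsilon\tau).
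\]
The number $\alpha s+\frac12\sigma^2\tau^2$ lies between $\lambda_J$ and $\lambda_J+\frac12\sigma^2\tau_0^2$. Also $J\lambda_J=O(L)$ and $J\tau_0^2=o(1)$. By \eqref{equ:Mj}, for all $j\le J$ we therefore have
\[
e^{-O(\tau L)}\le\frac{M_j(s,\epsilon\tau)}{p_je^{\lambda_Jj}}\le1+o(1).
\]
As $N\tau L=o(1)$, this gives $Z=1+o(1)$ and $Z^N\ge1/2$. By Lemma~\ref{lem:lambda}, the jump exceeds $J/2$ with probability $1-E+o(1)$. Its mean $\bar\jmath$ thus satisfies $\bar\jmath\asymp J$.

Conditionally on the jump being $j$, the means and variances of $\ell$ and $\Delta$ are the first and second derivatives of $\log M_j$ at $(s,\epsilon\tau)$. By Proposition~\ref{pro:weights}(b), the conditional means of $\ell$ and $\epsilon\Delta$ are
\[
j(\alpha+O(\tau))+O(1)\qquad\text{and}\qquad j(\sigma^2\tau+O(s+\tau^2))+O(1),
\]
and the conditional variances are $O(j)$. By \eqref{equ:sizes} we have $1=o(\eta\tau J)$, and so
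\begin{align*}
\mathbb E\,\ell&=(1+o(\eta))\,\alpha\bar\jmath,&\operatorname{Var}\ell&=O(J^2),\\
\mathbb E\,\epsilon\Delta&=(1+o(\eta))\,\sigma^2\tau\bar\jmath,&\operatorname{Var}\Delta&=O(J+\tau^2J^2)=O(\tau^2J^2/\eta^2).
\end{align*}

Now take $N$ independent random blocks. By Kolmogorov's maximal inequality, with probability $1-O(N^{-1}\eta^{-4})\ge1/2$ every partial sum of the lengths is within $\eta NJ$ of its mean, and every partial sum of the increments is within $\eta N\tau J$ of its mean. On this event the partial sums of the increments are $O(N\tau J)=o(\eta^2h)$. The height thus never falls below $J$, and the list is admissible from $h$. The total length $T$ and total increment $\epsilon D$ satisfy
\[
T=(1+O(\eta))N\alpha\bar\jmath,\qquad D=(1+O(\eta))N\sigma^2\tau\bar\jmath,
\]
and with \eqref{equ:sizes} this gives (c) and (d).

Both $T$ and $D$ lie in $[1,n]$, so some pair $(T,D)$ occurs on this event with probability at least $1/(2n^2)$. The corresponding lists have total weight at least $Z^Ne^{-sT-\tau D}/(2n^2)$, which gives (b).
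\end{proof}

\begin{prop}\label{pro:lower}
There is an integer $n_0$ with $n-O(\eta nL)\le n_0\le n$ such that $\log(t_{n_0}\rho^{n_0})\ge-S(n)-O(n^{0.32})$.
\end{prop}

\begin{proof}
Fix one upward and one downward leg from each height allowed in Lemma~\ref{lem:leg}. Let $Y=(1+3\eta^2)H$, and let $r\ge0$ be an integer to be chosen. Starting from a single 0, we build sequences in four phases.
\begin{enumerate}
\item[(1)] Repeat the block $(1,01)$ until the height is at least $n^{0.3}$.
\item[(2)] Take upward legs until the height is at least $Y$.
\item[(3)] Take $r$ further legs, going downward if the current height is at least $Y$ and upward otherwise.
\item[(4)] Take downward legs until the height is less than $n^{0.3}$.
\end{enumerate}
All the lists in a leg have the same length and increment. So, for a given $r$, the same legs are used whichever lists we pick from them, and all the resulting sequences have the same length $\Lambda(r)$. In phase (3), the heights between legs stay in $[(1-\eta^2)Y,(1+\eta^2)Y]$, where $J(h)=H$ and $\tau(h)=\tau_0$.

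We first estimate $\Lambda(r)$. By Lemma~\ref{lem:leg}(c), the length of phase (2) or (4) is $(1+O(\eta))\alpha\sigma^{-2}\sum D/\tau(h)$, summed over its legs. This is a Riemann sum, with mesh $O(\eta^2H)$, for a monotone function bounded by $1/\tau_0$. Since $\eta^2H/\tau_0\asymp\eta nL^{1/3}$, we get
\[
\sum\frac D{\tau(h)}=I+O(\eta nL^{1/3}),\qquad\text{where}\quad I=\int_{n^{0.3}}^Y\frac{dz}{\tau(z)}.
\]
By Proposition~\ref{pro:S}(c),
\[
I\le\sum_{h<H}\frac1{\theta_H(h)}+\frac{Y-H+1}{\tau_0}\le\frac{\sigma^2n'}{2\alpha}+O(\eta nL^{1/3}).
\]
Thus, whatever the value of $r$, phases (2) and (4) together have length $2\alpha I/\sigma^2+O(\eta nL^{1/3})$. In particular $\Lambda(0)\le n'+O(\eta nL^{1/3})\le n$. Each leg in phase (3) has length of order $NH=o(\eta n)$. Hence $\Lambda(r)\to\infty$ and $\Lambda(r+1)-\Lambda(r)=O(\eta nL)$. We choose the largest $r$ with $\Lambda(r)\le n$, and set $n_0=\Lambda(r)$. This number lies in the required range.

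Next we estimate the weight. If a leg starts at $h$ and $z$ lies between its two end heights, then $(1-3\eta^2)z\le\lfloor(1-\eta^2)h\rfloor$, and so $\tau(h)\le\theta_H((1-3\eta^2)z)+\tau_0$. Integrating over $z$ shows that, in each of phases (2) and (4),
\[
\sum\tau(h)D\le\frac{\Phi_H}{1-3\eta^2}+2H\tau_0=\Phi_H+O(n^{0.32}).
\]
In phase (3), Lemma~\ref{lem:leg}(c) gives $\sum\tau_0D=O(\tau_0^2n)=O(n^{0.3})$.

By Lemma~\ref{lem:leg}(d), each leg changes the square root of the height by at least a constant times $N\eta$. So phases (2) and (4) have $O(\sqrt H/(N\eta))$ legs, while phase (3) has $O(n/(NH))$. This is $O(n^{0.26})$ legs in all, and the factors $n^{-3}$ in Lemma~\ref{lem:leg}(b) multiply to $e^{-O(n^{0.3})}$. The weight of phase (1) and the factor $\rho^k\nu^{h_0-h_m}$ in \eqref{equ:weight} are also $e^{-O(n^{0.3})}$.

Different choices of lists give different sequences, by Lemma~\ref{lem:blocks}. Summing \eqref{equ:weight} over them, we obtain
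\[
\log(t_{n_0}\rho^{n_0})\ge-sn-2\Phi_H-O(n^{0.32})=-S(n')-s(n-n')-O(n^{0.32}).
\]
This is the desired bound, because $S(n')\le S(n)$ and $s(n-n')=O(n^{0.32})$.
\end{proof}

\subsection{The asymptotic formula}

The two bounds combine to give our main result.

\begin{theorem}\label{thm:main}
For 120-avoiding ascent sequences and for 120-avoiding inversion sequences,
\[
\log t_n=n\log\mu-S(n)+O(n^{0.33}).
\]
Consequently \eqref{equ:main} holds with the constants of Table~\ref{tab:constants}.
\end{theorem}

\begin{proof}
Write $d(n)=-\log(t_n\rho^n)$. Summing Proposition~\ref{pro:upper} over $H\le n$ gives $d(n)\ge S(n)-O(n^{0.32})$.

By Proposition~\ref{pro:lower} and \eqref{equ:super}, for every large $n$ there is an integer $n_1$ with $0\le n_1\le n^{0.985}$ such that
\[
d(n)\le S(n)+O(n^{0.32})+d(n_1).
\]
Since $S(n)=O(n^{0.334})$, induction on $n$ first shows that $d(n)\le O(n^{0.334})$. Applying this bound to $d(n_1)$ then gives $d(n)\le S(n)+O(n^{0.33})$. Formula \eqref{equ:main} now follows from Proposition~\ref{pro:S}(b).
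\end{proof}

\begin{corollary}
In neither family is $t_n$ asymptotic to an expression $c\,\mu_0^n\mu_1^{n^\beta}n^g$ with $c,\mu_0,\mu_1>0$ and $0<\beta<1$. In particular, conjecture \eqref{equ:conj} is false.
\end{corollary}

\begin{proof}
We would need $\mu_0=\mu$, and then $n^\beta\log\mu_1\sim-Cn^{1/3}(\log n)^{2/3}$, which is impossible.
\end{proof}

Since Proposition~\ref{pro:upper} keeps track of $H$, we also learn something about a typical sequence. For ascent sequences, the next statement says that the number of ascents gets ahead of the maximum by about $0.228\,n^{2/3}(\log n)^{1/3}$ at its peak.

\begin{corollary}\label{cor:height}
In a uniformly random 120-avoiding sequence of length $n$, the greatest height of a prefix divided by $H_*$ tends to 1 in probability.
\end{corollary}

\begin{proof}
Fix $\varepsilon>0$. By Proposition~\ref{pro:S}(a), there is a $\delta>0$ such that $S_H(n)\ge(1+\delta)S(n)$ whenever $n$ is large and $|H/H_*-1|>\varepsilon$. By Proposition~\ref{pro:upper} and Theorem~\ref{thm:main}, these values of $H$ have total probability at most $\exp(-\delta S(n)+O(n^{0.33}))$, which tends to 0.
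\end{proof}

\begin{remark}
The term $\frac72\log\log n$ is larger than $\log n$ at the lengths analysed in~\cite{cceg}, so the leading order is hard to see there. At $n=73$, the fitted formula \eqref{equ:conj} gives about $31.6$ for $n\log\mu-\log t_n$, while \eqref{equ:main} with the $o(1)$ omitted gives about $32.4$. This comparison plays no part in the proof.
\end{remark}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:main} determines $t_n$ up to a factor $\exp(O(n^{0.33}))$, so it does not give an asymptotic equivalent of $t_n$ itself.

\begin{problem}
What is the true order of $\log t_n-n\log\mu+S(n)$? Is it bounded by a power of $\log n$?
\end{problem}

The walks built for Proposition~\ref{pro:lower} rise and fall at a speed that is, to first order, proportional to $\sqrt{1/h-1/H}$. This is the law of a radial Kepler orbit. Corollary~\ref{cor:height} identifies only the top of a typical walk.

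\begin{problem}
With positions scaled by $n$ and heights by $H_*$, does the height profile of a random 120-avoiding sequence converge to this orbit?
\end{problem}

Sections~\ref{sec:cost} and~\ref{sec:count} depend on the pattern essentially only through Lemma~\ref{lem:blocks}, inequality \eqref{equ:super} and Proposition~\ref{pro:weights}. This suggests that 120 is not an isolated example.

\begin{problem}
For which sets of patterns does the number of avoiding ascent sequences, or inversion sequences, have a subexponential factor $\exp\bigl(-\Theta(n^{1/3}(\log n)^{2/3})\bigr)$?
\end{problem}

\end{document}
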